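\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Xs}{X_{\rm s}}
\newcommand{\id}{{\rm id}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ebew}{\hfill\rule{1.2ex}{1.2ex}\medskip}
\newcommand{\bew}{\noindent{\it Proof}: }

\begin{document}
\begin{center}
{\bf\Large An L-embedded Banach space is isomorphic to every Banach space
whose dual is at distance less than 3 from its dual.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
Let $X$ be an L-embedded Banach space, separable or not, and let $Y$ be any
Banach space. We show that if the Banach-Mazur distance $\lambda$ between
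$X^*$ and $Y^*$ is less than $3$, then $Y$ is isomorphic to $X$, with distance
at most $2\lambda/(3-\lambda)$. The constant $3$ is optimal already for
$X=\ell^1$, and so is the order of growth of the bound. Uniqueness of the
predual is the case $\lambda=1$.
\end{abstract}
\vspace{1cm}

The distortion of an isomorphism $T$ between two Banach spaces is the number
$\norm{T}\,\norm{T^{-1}}$, and the Banach-Mazur distance $d$ of the two spaces
is the infimum of these numbers. A Banach space $X$ is called the unique
predual of its dual if $Y$ is isometric to $X$ whenever $Y^*$ is isometric to
$X^*$. Even for the best behaved spaces this rigidity disappears under arbitrary
isomorphisms: $\ell^\infty$ is isomorphic to $L^\infty[0,1]$, while $\ell^1$ is
not isomorphic to $L^1[0,1]$. We determine the distortion at which it
disappears for the class of L-embedded spaces.

A space $X$ is L-embedded if $X^{**}=X\oplus_1\Xs$ for some subspace $\Xs$. We
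write $P$ for the projection onto $X$ along $\Xs$ and put $Q=\id-P$. Examples
are $L^1$-spaces, preduals of von Neumann algebras and of $JBW^*$-triples, and
$L^1/H^1_0$. See \cite{HWW} for these spaces and for M-ideals, and
\cite{G-survey} for the history of unique preduals.

A series $\sum g_j$ in $X^*$ is weakly unconditionally Cauchy (wuC) if its
finite sums with arbitrary signs are bounded. The space $X$ has property (X) if
the elements of $X$ are the only $x^{**}\in X^{**}$ for which
$\sum x^{**}(g_j)$ equals the value of $x^{**}$ at the $w^*$-sum of $\sum g_j$
for all such series. Godefroy and Talagrand \cite{GoTa} introduced this property
and showed that it makes $X$ the unique predual of its dual. Our starting point
is the following result of \cite{Pf}.

\begin{theorem}[Pfitzner]\label{theo-Pf}
Every separable L-embedded space has property (X), and hence is the unique
predual of its dual.
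\end{theorem}

The question had been raised, without the word separable, in
\cite[p.\ 123]{HWW}; the recent paper \cite{ACV} quotes the answer in the
separable case. Isometric theorems of a similar kind are known to survive small
distortions. The prototype is the theorem of Amir \cite{Amir} and Cambern
\cite{Cam1} on $C(K)$-spaces. Cambern \cite{Cam2} showed that nearly isometric
Hilbert-valued $L^\infty$-spaces over $\sigma$-finite measures have isometric
preduals, and Ricard and Roydor \cite{RR} treated von Neumann algebras whose
completely bounded distance is close to $1$. In these results both spaces belong
to the same concrete class. We strengthen the uniqueness assertion of theorem
\ref{theo-Pf} to a stability theorem with the best constant, in which $X$ need
not be separable and nothing is assumed about the second space.

\begin{theorem}\label{main}
Let $X$ be a real or complex L-embedded space and $X_0\neq\{0\}$ a closed
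subspace of $X$. Let $Y$ be a Banach space and $S$ an isomorphism of $X_0^*$
onto $Y^*$ of distortion $\lambda$. Denote by $j:Y\to X_0^{**}\subset X^{**}$
the restriction of $S^*$.
\begin{enumerate}
\item[(a)] For all $y\in Y$,
\begin{equation}\label{est}
\norm{jy-Pjy}\le\frac{\lambda-1}{2}\,\norm{jy}.
\end{equation}
If $\lambda<3$, then $Pj$ is an isomorphism of $Y$ onto a subspace of $X$, of
distortion at most $2\lambda/(3-\lambda)$.
\item[(b)] If $\lambda<3$ and $X_0=X$, then $Pj$ maps $Y$ onto $X$.
\item[(c)] Let $X_0=X=\ell^1$. For every $\lambda\in[1,3]$ there are $Y$ and $S$
as above such that equality holds in (\ref{est}) for some $y\ne0$, such that
$d(Y,\ell^1)\ge1/(3-\lambda)$ if $\lambda<3$, and such that $Y$ contains
$L^1[0,1]$, and so does not embed in $\ell^1$, if $\lambda=3$.
\end{enumerate}
\end{theorem}

The proof goes as follows. We first find an M-ideal $\Sigma$ in $X^*$ on which
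one can argue as if $X$ were separable. It plays the part that the
$\sigma$-finite elements play in the work on $JBW^*$-triples in \cite{BHKPP}.
Inside $\Sigma$ we run the induction of \cite{Pf}, and we show that twice the
limit of the tails of the resulting series can be added to a norming set of
functionals without leaving the unit ball. This gives (a). For (b) we need in
addition that certain $w^*$-limits stay in $\Xs$.

In (a) and (b) we may pass to the underlying real spaces, so the scalars are real
until we come to (c). We fix an L-embedded space $X$, put $E=X^*$ and denote the
closed unit ball of $E$ by $B$. On $E$ the $w^*$-topology is $\sigma(E,X)$; when
we close a subset of $E$ in $E^{**}$ we say so. We shall use repeatedly that
\begin{equation}\label{mix}
\norm{P^*\alpha+Q^*\beta}\le\max\{\norm{\alpha},\norm{\beta}\}
\qquad(\alpha,\beta\in E^{**}).
\end{equation}
The following standard fact replaces the principle of local reflexivity.

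\begin{lemma}\label{HB}
Let $C$ be a convex subset of a Banach space $G$ and let $\xi\in G^{**}$ lie in
the $w^*$-closure of $C$. Suppose that finitely many inequalities
$\norm{L_i^{**}\xi+c_i}<\gamma_i$ hold, where $L_i:G\to G_i$ are bounded
operators, possibly functionals, and $c_i\in G_i$. Then some $x\in C$ satisfies
all the inequalities $\norm{L_ix+c_i}<\gamma_i$.
\end{lemma}
\bew
The image of $C$ under $x\mapsto((L_ix+c_i)/\gamma_i)_i$ is a convex subset of
the $\ell^\infty$-sum of the $G_i$. If it missed the open unit ball, a functional
of norm one would be at least $1$ on it, hence on its $w^*$-closure in the
bidual. But this closure contains an element of norm less than $1$.\ebew

Separable reduction will be done with elementary submodels, as in \cite{Kub}. By
a {\it model} we mean a countable elementary submodel $\M$, with $X,P\in\M$, of
the structure of all sets of hereditary cardinality less than a fixed large
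regular cardinal. Any countably many given objects belong to some model. A
statement with parameters in $\M$ which has a witness has one in $\M$
(``elementarity''), and countable members of $\M$ are subsets of $\M$. Real
constants in strict inequalities need not belong to $\M$, since they can be
replaced by rational ones. We write $X_\M$ for the norm closure of $X\cap\M$. It
is a separable subspace of $X$ and contains every separable subspace of $X$ that
belongs to $\M$.

For $x\in X$ and a subspace $U\subset X$ put
\[
\rho(x,U)=\inf\{\norm{z+x}-\norm{z}: z\in U\}.
\]
This number is at most $\norm{x}$, is $1$-Lipschitz in $x$, and decreases when
$U$ grows. Also $\norm{z+tx}\ge\norm{z}+t\rho(x,U)$ for $z\in U$ and $t\ge0$.
Let $\Sigma$ be the set of all $k\in E$ for which there are a separable closed
subspace $U\subset X$ and a constant $C\ge0$ with
\begin{equation}\label{Sigma}
|k(x)|\le C\bigl(\norm{x}-\rho(x,U)\bigr)\qquad(x\in X).
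\end{equation}
It is a linear subspace of $E$ and belongs to every model. If $X$ is separable
then $\Sigma=E$; if $X=\ell^1(\Gamma)$ then $\Sigma$ consists of the bounded
functions of countable support.

\begin{lemma}\label{refl}
Let $\M$ be a model and $F\subset X$ a finite-dimensional subspace. There is a
linear map $T:F\to X^{**}$ such that for all $x\in F$
\begin{enumerate}
\item[(i)] $\norm{z+Tx}\le\norm{z+x}$ for all $z\in X_\M$,
\item[(ii)] $(Tx)(g)=g(x)$ for all $g\in E\cap\M$,
\item[(iii)] $PTx\in X_\M$ and $2\norm{PTx}\le\norm{x}-\rho(x,X_\M)$,
\item[(iv)] $QTx$ vanishes on $\Sigma\cap\M$.
\end{enumerate}
\end{lemma}
\bew
Fix a basis of $F$ and enumerate its rational linear combinations as $(x_i)$.
Enumerate $X\cap\M$ as $(z_l)$ with $z_1=0$, $E\cap\M$ as $(g_l)$, and the
separable closed subspaces of $X$ belonging to $\M$ as $(U_l)$. We choose
inductively linear maps $T_n:F\to X$ which send the basis into $X\cap\M$. Let
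$G_n$ be the closed span of the $U_l$ and $z_l$ with $l\le n$ and of the
$T_m(F)$ with $m<n$. Then $G_n\in\M$ and $G_n\subset X_\M$. We require, for
$i,l\le n$,
\begin{gather*}
\norm{T_nx_i-z_l}<\norm{x_i-z_l}+1/n,\qquad |g_l(T_nx_i)-g_l(x_i)|<1/n,\\
\rho(T_nx_i-z_l,G_n)>\rho(x_i-z_l,X_\M)-1/n.
\end{gather*}
The inclusion of $F$ in $X$ satisfies these conditions, so $T_n$ exists by
elementarity. Let $T:F\to X_\M^{\perp\perp}$ be the pointwise $w^*$-limit of the
$T_n$ along a free ultrafilter. Then (i) and (ii) hold.

Next we show that $P(X_\M^{\perp\perp})\subset X_\M$. Let
$w\in X_\M^{\perp\perp}$ and $x=Pw$. What we have done so far, applied to the span
of $x$, gives $\bar x\in X_\M^{\perp\perp}$ with
\[
\norm{z-P\bar x}+\norm{Q\bar x}=\norm{z-\bar x}\le\norm{z-x}\qquad(z\in X_\M).
\]
If $\gamma>\norm{Qw}=\norm{w-x}$, then $w$ is in the $w^*$-closure of
$\{z\in X_\M:\norm{z-x}<\gamma\}$ by lemma \ref{HB}. Hence
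$\norm{w-P\bar x}+\norm{Q\bar x}\le\norm{Qw}$. As
$\norm{w-P\bar x}=\norm{x-P\bar x}+\norm{Qw}$, we get
$x=\bar x\in X\cap X_\M^{\perp\perp}=X_\M$.

By continuity it remains to prove the inequality in (iii), and (iv), for
$x=x_i$. Let $m\ge i,l$ and let $v=\sum_{n=m}^Nt_n(T_nx-z_l)$ be a convex
combination. If $z\in G_m$, then $z$ and the terms of index less than $n$ lie in
$G_n$. Splitting off the terms of $z+v$ one at a time, beginning with the last,
we find
\begin{equation}\label{peel}
\rho(v,G_m)\ge\rho(x-z_l,X_\M)-1/m.
\end{equation}
Take $z_l=0$ and let $m\to\infty$. By lemma \ref{HB} we obtain
$\norm{z+Tx}\ge\norm{z}+\rho(x,X_\M)$ for $z\in\bigcup G_m$, hence for
$z\in X_\M$. For $z=-PTx$ this reads
$\norm{QTx}\ge\norm{PTx}+\rho(x,X_\M)$. Together with
$\norm{PTx}+\norm{QTx}\le\norm{x}$ it gives (iii).

Let $k\in\Sigma\cap\M$. By elementarity (\ref{Sigma}) holds with some $C$ and
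some $U\in\M$. Given $\eps>0$, choose $l$ with $\norm{PTx-z_l}<\eps$. By (i),
\[
\norm{z+x-z_l}\ge\norm{z+PTx-z_l}+\norm{QTx}\ge\norm{z}+\norm{QTx}-\eps
\qquad(z\in X_\M),
\]
so $\rho(x-z_l,X_\M)\ge\norm{QTx}-\eps$. Choose $m\ge i,l,1/\eps$ with
$U\subset G_m$. Lemma \ref{HB} yields a convex combination $v$ as above with
$\norm{v}<\norm{QTx}+\eps$ and $|k(v)-(Tx-z_l)(k)|<\eps$. By (\ref{peel}),
$\norm{v}-\rho(v,U)\le3\eps$. Therefore
$|(QTx)(k)|\le(3C+1+\norm{k})\eps$, which proves (iv).\ebew

We put
\[
H=\{w\in X^{**}:\norm{w_{|\Sigma}}=\norm{w}\},\qquad Z=\Sigma^\perp\subset X^{**},
\]
and denote the closed unit ball of $\Sigma$ by $B_\Sigma$.

\begin{prop}\label{struct}
\begin{enumerate}
\item[(i)] $\Sigma$ contains the $w^*$-cluster points of its bounded sequences.
In particular it is norm closed.
\item[(ii)] $X^{**}=H\oplus_1Z$, where $X\subset H$ and $Z\subset\Xs$. The
subspace $\Sigma^{\perp\perp}$ of $E^{**}$ is invariant under $P^*$ and $Q^*$.
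\item[(iii)] Let $g\in B$ and let $\Sigma_0\subset B_\Sigma$ and $H_0\subset H$
be countable. There is $r\in B\cap(g+\Sigma)$ which vanishes on $H_0$ and
satisfies $\norm{k\pm r}\le1$ for all $k\in\Sigma_0$.
\item[(iv)] Let $\M$ be a model. A bounded sequence in $\Sigma\cap\M$ which tends
to $0$ on $X\cap\M$ is $w^*$-null. If $r\in E$ is in the $w^*$-closure of a
bounded subset of $E\cap\M$ and vanishes on $X\cap\M$, then $r$ vanishes on
$H\cap\M$.
\end{enumerate}
\end{prop}
\bew
Let $\M$ be a model. With $T$ as in lemma \ref{refl} we have, for $x\in F$,
\begin{equation}\label{kx}
k(x)=k(PTx)\qquad(k\in\Sigma\cap\M).
\end{equation}
Since $PTx\in X_\M$, the first assertion of (iv) follows. Moreover
$|k(x)|\le\frac12\norm{k}(\norm{x}-\rho(x,X_\M))$ for all $k\in\Sigma\cap\M$ and
$x\in X$. Taking a model that contains a given bounded sequence, we get (i).

Let $g\in B\cap\M$. For each finite-dimensional $F$ extend $x\mapsto g(PTx)$ to
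an element $k_F\in B$, and let $k_g$ be a $w^*$-cluster point of the net $(k_F)$.
By lemma \ref{refl}(iii), $k_g\in B_\Sigma$. By lemma \ref{refl}(i), $Tx=x$ for
$x\in F\cap X_\M$, so $k_g=g$ on $X_\M$. For $k\in\Sigma\cap\M$ and $x\in F$ we
have $(k+g-k_F)(x)=k(PTx)+(QTx)(g)$. Thus $r=g-k_g$ satisfies
\begin{equation}\label{orth}
\norm{k+r}\le\max\{\norm{k},1\}\qquad(k\in\Sigma\cap\M).
\end{equation}
As $\M$ can be made to contain any $g\in B$ and any $k_1,k_2,k_3\in B_\Sigma$, we
see that there is always $k_g\in\Sigma$ with $\norm{k_i+g-k_g}\le1$ for
$i=1,2,3$. This three-ball property means that $\Sigma$ is an M-ideal in $E$
\cite[Th.\ I.2.2]{HWW}, that is, $Z$ is an L-summand of $X^{**}$. Its complement
is $H$, because $\norm{w_{|\Sigma}}=\dist(w,Z)$. Since $k_g=g$ on $X_\M$ and $\M$
may contain any given element of $X$, we have $X\subset H$. Any two L-projections
commute \cite[Th.\ I.1.10]{HWW}, so $P(Z)\subset Z\cap H=\{0\}$. Hence
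$Z\subset\Xs$, and $\Sigma^{\perp\perp}=Z^\perp$ is invariant under $P^*$ and
$Q^*$. This is (ii).

Any $r$ satisfying (\ref{orth}) vanishes on $H\cap\M$. Indeed, if $w\in H\cap\M$,
then $w(k)+|w(r)|\le\norm{w}$ for $k\in B_\Sigma\cap\M$, and by elementarity the
supremum of $w$ on $B_\Sigma\cap\M$ is $\norm{w}$. Choosing $\M$ to contain $g$,
$\Sigma_0$ and $H_0$ we obtain (iii).

Finally let $r$ be as in (iv). We may assume that it is in the $w^*$-closure of
$B\cap\M$. For $g\in B\cap\M$ and $x\in F$ we have
$|g(x)-g(PTx)|\le\norm{QTx}$. As $r(PTx)=0$, it follows that
$|r(x)|\le\norm{QTx}$. In view of (\ref{kx}), $r$ satisfies (\ref{orth}), so it
vanishes on $H\cap\M$.\ebew

From now on $\Pi$ is the projection of $X^{**}$ onto $H$ along $Z$. Thus $\Pi^*$
projects $E^{**}$ onto $\Sigma^{\perp\perp}$, and (\ref{mix}) holds also for
$\Pi$ and $\id-\Pi$ in place of $P$ and $Q$.

\begin{lemma}\label{fusion}
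Let $(h_n)_{n\ge0}$ be a $w^*$-null sequence in $E$, let $a_0,c\in\Sigma$, and
suppose that
\[
\max\Bigl\{\norm{a_0},\ \norm{a_0+h_0},\ \norm{c},\ \sup_{n\ge0}\norm{c+h_n}\Bigr\}<\gamma.
\]
Given $u\in X$ and $\eps>0$, there are $a\in\Sigma$ and
$\bar h_n\in\conv\{h_m:m\ge n\}$ such that $\bar h_0=h_0$,
$a(u)\ge a_0(u)-\eps$ and $\norm{a+\bar h_n}\le\gamma$ for all $n\ge0$.
\end{lemma}
\bew
Let $\beta$ be a $w^*$-cluster point of $(h_n)$ in $E^{**}$. It vanishes on $X$,
so $\beta=Q^*\beta$, and $\norm{c+\beta}<\gamma$. We construct $a_n\in\Sigma$ and
$\bar h_n$ with $\norm{a_n}<\gamma$ and $\norm{a_n+\bar h_m}<\gamma$ for
$m\le n$. Suppose this is done up to $n$, and put
$\alpha=P^*a_n+Q^*c\in\Sigma^{\perp\perp}$. Then $\alpha(u)=a_n(u)$, and by
(\ref{mix}) the elements $\alpha$,
\[
\alpha+\bar h_m=P^*(a_n+\bar h_m)+Q^*(c+\bar h_m)\quad(m\le n),\qquad
\alpha+\beta=P^*a_n+Q^*(c+\beta)
\]
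have norm less than $\gamma$. Lemma \ref{HB}, applied to $(\alpha,\beta)$ and the
convex set $\Sigma\times\conv\{h_m:m>n\}$, gives $a_{n+1}$ and $\bar h_{n+1}$,
with $|a_{n+1}(u)-a_n(u)|<2^{-n-1}\eps$ in addition. Take for $a$ a
$w^*$-cluster point of $(a_n)$; it lies in $\Sigma$ by proposition
\ref{struct}(i).\ebew

The factor $2$ in the next statement is the source of the constant $3$.

\begin{prop}\label{key}
For $\varphi\in\Xs$ and $\eps>0$ there is $\beta\in E^{**}$, vanishing on $X$,
such that $\beta(\varphi)\ge\norm{\varphi}-3\eps$ and
\begin{equation}\label{norming}
\sup\{e(u):e\in E,\ \norm{e+2\beta}\le1\}\ge\norm{u}\qquad(u\in X).
\end{equation}
\end{prop}
\bew
Write $\varphi=\varphi_0+\varphi_1$ with $\varphi_0\in H$ and $\varphi_1\in Z$.
Both parts belong to $\Xs$. Choose $t_0\in\Sigma$ and a rational $\theta$ with
$\norm{t_0}<\theta<1$ and $\varphi_0(t_0)>\norm{\varphi_0}-\eps$, and choose
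$g\in B$ with $\varphi_1(g)>\norm{\varphi_1}-\eps$. Let $\M$ be a model
containing $t_0$ and $\varphi_0$, and enumerate $X\cap\M$ as $(z_l)$. Following
\cite{Pf}, we construct $t_n\in\Sigma\cap\M$ such that, for $n\ge1$ and all signs
$\sigma_i$,
\begin{gather}
\Bigl\|\sigma_0t_n+\sum_{i=1}^n\sigma_i(t_{i-1}-t_i)\Bigr\|<\theta,\label{wuc}\\
|t_n(z_l)|<1/n\quad(l\le n),\qquad|\varphi_0(t_n-t_{n-1})|<2^{-n}\eps.\nonumber
\end{gather}
Given $t_0,\ldots,t_n$, the element $\tau=Q^*t_n\in\Sigma^{\perp\perp}$ vanishes
on $X$ and agrees with $t_n$ at $\varphi_0$. If
$f=\sum_{i=1}^n\sigma_i(t_{i-1}-t_i)$, then
\[
\sigma_0\tau+f+\sigma_{n+1}(t_n-\tau)=P^*(f+\sigma_{n+1}t_n)+Q^*(f+\sigma_0t_n)
\]
has norm less than $\theta$. So $t_{n+1}$ exists by lemma \ref{HB} and
elementarity.

By proposition \ref{struct}(iv), $(t_n)$ is $w^*$-null in $E$. By (\ref{wuc}) it
is weakly Cauchy and $\norm{2t_n-t_0}<\theta$. Let
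$\beta_0\in\Sigma^{\perp\perp}$ be its $w^*$-limit in $E^{**}$, let
$\beta_1=(\id-\Pi)^*g$, and put $\beta=\beta_0+\beta_1$. Then $\beta$ vanishes on
$X$ and
$\beta(\varphi)=\lim\varphi_0(t_n)+\varphi_1(g)\ge\norm{\varphi}-3\eps$.

Let $u\in X$ and $\eta>0$. Choose $a_0\in\Sigma$ with $\norm{a_0}<1$ and
$a_0(u)>\norm{u}-\eta$. Apply lemma \ref{fusion} with $\gamma=1$, $c=-t_0$,
$h_0=0$ and $h_n=2t_n$ for $n\ge1$. We get $a\in\Sigma$ with
$a(u)\ge\norm{u}-2\eta$ and convex combinations $\bar h_n$ with
$a+\bar h_n\in B_\Sigma$. These converge to $2\beta_0$ in the $w^*$-topology of
$E^{**}$. Proposition \ref{struct}(iii) gives $r\in g+\Sigma$ with $r(u)=0$ and
$\norm{a+\bar h_n-r}\le1$ for all $n$, whence $\norm{a+2\beta_0-r}\le1$. For
$e=a-r$ we have $e(u)\ge\norm{u}-2\eta$, and
\[
e+2\beta=\Pi^*(a+2\beta_0-r)+(\id-\Pi)^*g
\]
has norm at most $1$.\ebew

\noindent{\it Proof of theorem \ref{main}(a)}:
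Put $\delta=(\lambda-1)/2$ and normalize $S$ by $\norm{S^{-1}}=1$, so that
$\norm{y}\le\norm{jy}\le\lambda\norm{y}$. Define $\pi:E^{**}\to X_0^*$ by
$\pi\beta=S^{-1}(\beta\circ j)$. Then
\begin{equation}\label{pi}
\norm{\pi}\le\lambda,\qquad\pi e=e_{|X_0}\quad(e\in E),\qquad
(jy)(\pi\beta)=\beta(jy)\quad(y\in Y).
\end{equation}
Fix $y\in Y$ and $\eps>0$, and take $\beta$ from proposition \ref{key} for
$\varphi=Qjy$. If $u\in X_0$ and $\norm{e+2\beta}\le1$, then
$e(u)+2(\pi\beta)(u)\le\lambda\norm{u}$. By (\ref{norming}) this implies
$\norm{\pi\beta}\le\delta$. Consequently
\[
\norm{Qjy}-3\eps\le\beta(Qjy)=\beta(jy)=(jy)(\pi\beta)\le\delta\norm{jy},
\]
and (\ref{est}) follows. If $\delta<1$ we obtain
$(1-\delta)\norm{y}\le\norm{Pjy}\le\lambda\norm{y}$.\ebew

For (b) we need a closedness property of $H$ and $\Xs$. A forerunner is the
$w^*$-sequential closedness of $\Xs$, proved in \cite{Pf-Ph}. If $X_1$ is a
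closed subspace of $X$ we identify $X_1^{**}$ with $X_1^{\perp\perp}$. A bounded
operator $V:X_1\to X^{**}$ has a unique $w^*$-continuous extension
$\widetilde V:X_1^{\perp\perp}\to X^{**}$, namely the adjoint of the map
$E\to X_1^*$, $g\mapsto g\circ V$.

\begin{prop}\label{closed}
Let $X_1$ and $V$ be as above and let $w\in H\cap X_1^{\perp\perp}$.
\begin{enumerate}
\item[(i)] If $V(X_1)\subset H$, then $\widetilde Vw\in H$.
\item[(ii)] If $V(X_1)\subset\Xs$, then $\widetilde Vw\in\Xs$.
\end{enumerate}
\end{prop}
\bew
Define a bounded functional $W$ on $E^{**}$ by $W(\beta)=w(\beta\circ V)$. Its
restriction to $E$ is $\widetilde Vw$. Both parts rest on the following
observation.
\begin{quote}
$(*)$ Let $\M$ be a model containing $X_1$, $V$ and $w$. If $\beta$ is in the
$w^*$-closure in $E^{**}$ of a bounded subset of $E\cap\M$ and vanishes on
$V(X_1\cap\M)$, then $W(\beta)=0$.
\end{quote}
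For $g\in E\cap\M$ the functional $g\circ V$ has a norm preserving extension in
$E\cap\M$. Hence $\beta\circ V$ has an extension $e\in E$ in the $w^*$-closure of
a bounded subset of $E\cap\M$. It vanishes on $X_1\cap\M$. By elementarity
$\dist(z,X_1)=\dist(z,X_1\cap\M)$ for $z\in X\cap\M$, so
$|e(z)|\le\norm{e}\dist(z,X_1)$ on $X_\M$. By the Hahn-Banach theorem some element
of $X_1^\perp$ agrees with $e$ on $X_\M$. By elementarity again, there is a
bounded sequence in $X_1^\perp\cap\M$ converging to $e$ pointwise on $X\cap\M$.
Let $c\in X_1^\perp$ be a $w^*$-cluster point of it. Proposition
\ref{struct}(iv) applies to $e-c$, so $W(\beta)=w(e)=w(e-c)=0$. This proves $(*)$.

(i) Write $\widetilde Vw=w'+\zeta$ with $w'\in H$, $\zeta\in Z$, and suppose that
$\zeta(g)=\eta>0$ for some $g\in B$. Let $\nu$ be the supremum of $W$ on the union
of the $w^*$-closures in $E^{**}$ of the countable subsets of $B_\Sigma$. Choose
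such a subset $\Sigma_0$ and a point $\beta_0$ of its closure with
$W(\beta_0)>\nu-\eta/2$. Let $r$ be given by proposition \ref{struct}(iii) for
$g$, $\Sigma_0$ and $H_0=\{w'\}$. Then $W(r)=\zeta(r)=\eta$.

Take a model $\M$ containing $X_1,V,w,g,\Sigma_0$ and enumerate $X_1\cap\M$ as
$(x_i)$. By elementarity there are $r_n\in\M$ as in proposition
\ref{struct}(iii) for $g$, $\Sigma_0$ and $H_0=\{Vx_1,\ldots,Vx_n\}$. Let $\beta$
be a $w^*$-cluster point of $(r_n)$ in $E^{**}$. By $(*)$, $W(\beta)=0$. The
countably many elements
\[
k+\tfrac12(r-r_n)=\tfrac12(k+r)+\tfrac12(k-r_n)\qquad(k\in\Sigma_0,\ n\ge1)
\]
lie in $B_\Sigma$, and their closure contains $\beta_0+\frac12(r-\beta)$. At this
point $W$ takes the value $W(\beta_0)+\eta/2>\nu$, a contradiction.

(ii) Write $\widetilde Vw=x+s$ with $x\in X$, $s\in\Xs$. For a bounded sequence
$h=(h_n)_{n\ge1}$ in $E$ let $K(h)$ be the intersection of the $w^*$-closures in
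$E^{**}$ of the sets $\conv\{h_m:m\ge n\}$. Let $\nu$ be the supremum of
$\inf_{K(h)}W$ over all $w^*$-null sequences $h$ in $B$; it is finite. Fix
$\eps>0$ and such a sequence with $\inf_{K(h)}W>\nu-\eps$.

Choose $k\in B_\Sigma$ and $g\in B$ with $k(x)>\norm{x}-\eps$ and
$s(g)<-\norm{s}+\eps$. Lemma \ref{HB}, applied to $(P^*k,Q^*g)$, gives
$a_0\in\Sigma$ and $h_0\in E$ such that $a_0$, $h_0$ and $a_0+h_0$ have norm less
than $1+\eps$, $a_0(x)>\norm{x}-\eps$ and $s(h_0)<-\norm{s}+\eps$. Lemma
\ref{fusion}, with $c=0$ and $\gamma=1+\eps$, now gives $a\in\Sigma$ and
$(\bar h_n)$ with $a(x)\ge\norm{x}-2\eps$ and $\norm{a+\bar h_n}\le1+\eps$ for
$n\ge0$. From $n=0$ we get
$s(a)\ge-(1+\eps)\norm{s}-s(h_0)\ge-\eps(1+\norm{s})$. Thus
\[
W(a)\ge\norm{x}-\eps(3+\norm{s}).
\]
Take a model $\M$ containing $X_1,V,w,a$ and all $\bar h_n$. The element
$Q^*a\in\Sigma^{\perp\perp}$ vanishes on $X$, agrees with $a$ on $V(X_1)$, and
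satisfies
\[
\norm{\bar h_n+Q^*a}=\norm{P^*\bar h_n+Q^*(\bar h_n+a)}\le1+\eps\qquad(n\ge1).
\]
By lemma \ref{HB} and elementarity there are $h'_n\in\Sigma\cap\M$ with
$\norm{\bar h_n+h'_n}<1+2\eps$ which tend to $0$ on $X\cap\M$ and to $a$ on
$V(X_1\cap\M)$. By proposition \ref{struct}(iv) the sequence $h'$ is $w^*$-null.
If $\beta'\in K(h')$, then $(*)$ applies to $a-\beta'$ (use rational convex
combinations), so $W(\beta')=W(a)$. By compactness
$K(\bar h+h')\subset K(h)+K(h')$. Since $(\bar h+h')/(1+2\eps)$ is a $w^*$-null
sequence in $B$, we conclude that
\[
(1+2\eps)\nu\ge\nu-\eps+\norm{x}-\eps(3+\norm{s}).
\]
Letting $\eps\to0$ we get $x=0$.\ebew

\noindent{\it Proof of theorem \ref{main}(b)}:
We keep $\delta<1$ and $\pi$ from the proof of (a) and identify $Y$ with
$jY\subset X^{**}$. This subspace separates the points of $E$, so it is
$w^*$-dense. By (a), $X_1=PY$ is closed, and we must show that $X_1=X$.

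Put $P_0=\Pi-P$ and $P_1=\id-\Pi$. Then $P,P_0,P_1$ are the projections of the
decomposition $X^{**}=X\oplus_1(H\cap\Xs)\oplus_1Z$. Define operators on $E$ by
\[
Ag=\pi P^*g,\qquad D_0g=\pi P_0^*g,\qquad D_1g=\pi P_1^*g.
\]
By (\ref{pi}) their sum is the identity, and
\begin{equation}\label{onY}
A^*y=Py,\qquad D_0^*y=P_0y,\qquad D_1^*y=P_1y\qquad(y\in Y).
\end{equation}
Let $u\in X$. Since $\norm{P^*g+P_0^*g_0+P_1^*g_1}\le1$ for $g,g_0,g_1\in B$,
\[
\norm{A^*u}+\norm{D_0^*u}+\norm{D_1^*u}\le\lambda\norm{u}.
\]
As $D_1$ vanishes on $\Sigma$, the element $v=D_1^*u$ belongs to $Z$. Write
$D_0^*u=p+s+\zeta$ with $p\in X$, $s\in H\cap\Xs$, $\zeta\in Z$. Then
$A^*u=(u-p)-s-(\zeta+v)$, and the left side above equals
\[
\norm{u-p}+\norm{p}+2\norm{s}+\norm{\zeta+v}+\norm{\zeta}+\norm{v}
\ge\norm{u}+2\norm{s}+2\norm{v}.
\]
Hence
\begin{equation}\label{budget}
\norm{P_0D_0^*u}+\norm{D_1^*u}\le\delta\norm{u}\qquad(u\in X).
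\end{equation}
In particular $\norm{D_1}\le\delta<1$, and we may put
\[
A'=(\id-D_1)^{-1}A,\qquad D'=(\id-D_1)^{-1}D_0=\id-A'.
\]
By (\ref{onY}), $\Pi y=(\id-D_1)^*y$ for $y\in Y$. So the subspace
$\Pi Y\subset H$ is $w^*$-dense in $X^{**}$, and
\begin{equation}\label{onPiY}
(A')^*\Pi y=Py,\qquad(D')^*\Pi y=P_0y\qquad(y\in Y).
\end{equation}

We claim that $(A')^*X\subset H$. Let $V_0$ and $V_1$ be the restrictions to $X$
of $\Pi(A')^*$ and $P_1(A')^*$. Then $(A')^*=\widetilde V_0+\widetilde V_1$, and
$\widetilde V_1$ has its range in the $w^*$-closed subspace $Z$. On $\Pi Y$ the
operator $(A')^*$ takes values in $H$ by (\ref{onPiY}), and so does
$\widetilde V_0$ by proposition \ref{closed}(i). Therefore $\widetilde V_1$
vanishes on $\Pi Y$. By $w^*$-density it is zero, and the claim follows.

Next we claim that $(D')^*X\subset H\cap\Xs$. By (a), the formula $V(Py)=P_0y$
defines a bounded operator $V:X_1\to\Xs$. By (\ref{onPiY}) and $w^*$-density,
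$(A')^*$ maps $X^{**}$ into $X_1^{\perp\perp}$ and $(D')^*=\widetilde V(A')^*$.
For $u\in X$ the element $w=(A')^*u$ thus lies in $H\cap X_1^{\perp\perp}$.
Proposition \ref{closed}(ii) gives $(D')^*u=\widetilde Vw\in\Xs$, and also
$(D')^*u=u-w\in H$, as claimed.

From $D'=D_0+D_1D'$ and the second claim we obtain, for $u\in X$,
\[
(D')^*u=P_0(D')^*u=P_0D_0^*u+P_0(D')^*D_1^*u.
\]
By (\ref{budget}) this yields $\norm{D'}\le\delta\max\{1,\norm{D'}\}$, so
$\norm{D'}\le\delta<1$. Hence $A=(\id-D_1)(\id-D')$ is invertible. If $g\in E$
vanishes on $X_1$, then $y(Ag)=g(Py)=0$ for all $y\in Y$, so $Ag=0$ and $g=0$.
Thus $X_1=X$.\ebew

\noindent{\it Proof of theorem \ref{main}(c)}:
We use the kernel of a quotient map from $\ell^1$ onto $L^1=L^1[0,1]$, a space
first studied by Lindenstrauss \cite{Lin}. Let $(f_n)$ be a dense sequence in the
unit ball of $L^1$ which includes the Rademacher functions, and let
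$q:\ell^1\to L^1$ be the metric surjection with $qe_n=f_n$. Every tail of $(f_n)$
is dense, so $\norm{q^*\psi+h}\ge\norm{\psi}$ for $\psi\in L^\infty$ and
$h\in c_0$. Since $L^\infty$ is $1$-injective, there is a contraction
$R:\ell^\infty\to L^\infty$ with $Rq^*=\id$ and $R(c_0)=\{0\}$. The restriction
$V$ of $R^*$ to $L^1$ is an isometry into $c_0^\perp=\Xs$. With
$\delta=(\lambda-1)/2$ put
\[
Y=\{z+(1-\delta)x+\delta Vqx: z\in\ker q,\ x\in\ell^1\}\subset(\ell^1)^{**}.
\]
For $\delta<1$ this is the graph of $\frac{\delta}{1-\delta}Vq$, and for
$\delta=1$ it is $\ker q\oplus_1V(L^1)$. So $Y$ is closed, and it contains $L^1$
if $\lambda=3$.

Define the contraction $S:\ell^\infty\to Y^*$ by $(Sg)(y)=y(g)$; then $j$ is the
inclusion. If $Sg=0$, then $g$ vanishes on $\ker q$, so $g=q^*\psi$ for some
$\psi$. Then $\psi(qx)=0$ for all $x\in\ell^1$, and $g=0$. Given a functional of
norm at most $1$ on $Y$, extend it to $\beta$ of norm at most $1$ on
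$(\ell^1)^{**}$. Put $a=\beta_{|\ell^1}\in\ell^\infty$, $b=\beta\circ V\in L^\infty$
and
\[
g=a+\delta q^*(b-Ra).
\]
Then $\norm{g}\le1+2\delta=\lambda$. For $y=z+(1-\delta)x+\delta Vf$ with $f=qx$
we find
\begin{align*}
y(g)&=a(z)+(1-\delta)\bigl(a(x)+\delta(b-Ra)(f)\bigr)
+\delta\bigl(Ra+\delta(b-Ra)\bigr)(f)\\
&=a(z)+(1-\delta)a(x)+\delta b(f)=\beta(y).
\end{align*}
So $S$ is an isomorphism of distortion at most $\lambda$.

Let $f_{m_n}$ be the $n$-th Rademacher function and
$y_n=(1-\delta)e_{m_n}+\delta Vf_{m_n}$. Then $\norm{y_n}=1$ and
$\norm{Qy_n}=\delta$. By (a) the distortion of $S$ is exactly $\lambda$, and
equality holds in (\ref{est}). Finally let $T:Y\to\ell^1$ satisfy
$\norm{y}\le\norm{Ty}\le C\norm{y}$. After passing to a subsequence, $(Ty_n)$
converges coordinatewise. The vectors $d_n=y_{2n}-y_{2n-1}$ have norm
$2-\delta\ge1$, and $(Td_n)$ tends to $0$ coordinatewise. After passing to a
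subsequence of $(d_n)$, the $Td_n$ are disjointly supported up to summable
errors, so that
\[
1\le\liminf_N\Bigl\|\frac1N\sum_{n\le N}Td_n\Bigr\|
\le C\lim_N\bigl(2(1-\delta)+\delta\sqrt{2/N}\bigr)=C(3-\lambda).
\]
This completes the proof of the theorem.\ebew

\begin{coro}
If $X$ is L-embedded and $Y$ is a Banach space with $\lambda=d(X^*,Y^*)<3$, then
$d(X,Y)\le2\lambda/(3-\lambda)$. In particular, two von Neumann algebras at
Banach-Mazur distance less than $3$ have isomorphic preduals. Moreover, if $X_0$
is a closed subspace of an L-embedded space, then every isometry of $X_0^*$ onto
a dual space $Y^*$ is the adjoint of an isometry of $Y$ onto $X_0$.
\end{coro}
\bew
The first two assertions follow from (a) and (b). For the last one, (\ref{est})
with $\lambda=1$ gives $jY\subset X\cap X_0^{\perp\perp}=X_0$. As $jY$ is closed
and separates the points of $X_0^*$, it equals $X_0$.\ebew

\noindent Remarks:\\
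1.
The map $Pj$ can fail to be injective at $\lambda=3$ for every non-reflexive
L-embedded space $X$. As observed in \cite{Pf}, the Bishop-Phelps theorem provides
$\varphi\in\Xs$ and $g\in X^*$ with $\varphi(g)=\norm{\varphi}=\norm{g}=1$. Let
$Y\subset X^{**}$ be spanned by $\varphi$ and the kernel of $g$ in $X$. This space
separates the points of $X^*$. If $\beta\in X^{***}$ and $a=\beta_{|X}$, then
$a+(\beta(\varphi)-\varphi(a))g$ agrees with $\beta$ on $Y$ and has norm at most
$3\norm{\beta}$. So the restriction map $X^*\to Y^*$ is an isomorphism of
distortion at most $3$, and $P\varphi=0$.\smallskip\\
2.
For separable $X$ we have $Z=\{0\}$, and the series $\sum(t_{n-1}-t_n)$ in
proposition \ref{key} is essentially the one by which property (X) is obtained in
\cite{Pf}. In general such series cannot suffice, since $\ell^1(\Gamma)$ fails (X)
when the cardinality of $\Gamma$ is real-valued measurable
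\cite[Prop.\ 12]{Edg}. The term $\beta_1$ takes care of this, which is why theorem
\ref{main} needs no assumption on the density of $X$.\smallskip\\
3.
Two points are left open. For $\lambda<3$ the largest possible value of $d(X,Y)$
lies between $1/(3-\lambda)$ and $2\lambda/(3-\lambda)$, and we have not
determined it exactly. For a proper subspace $X_0$ and $1<\lambda<3$, part (a)
embeds $Y$ in $X$ but does not assert that $Y$ is isomorphic to $X_0$.

\end{document}
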